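# Proximity to Pure ³He-B Favors the A-Phase of Dirty Superfluid ³He

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gervais *et al.* observed that the B-phase fails to propagate, in either direction, across the boundary between pure ³He and ³He in aerogel. We derive both effects near the aerogel transition from Ginzburg-Landau theory, without random fields or new pairing states. We also find a stronger effect. At the transition, the order induced in isotropic aerogel by the pure B-phase turns into the polar state with increasing depth. When a thick slab is cooled, this state first becomes unstable toward the A-phase. The A-phase is then stable against all small three-dimensional perturbations, although in direct contact with B, over a temperature range that remains finite for arbitrarily thick samples.

---

Thermal fluctuations cannot produce a critical bubble of ³He-B in supercooled ³He-A on any practical time scale [1]. The way the transition actually begins is still unsettled [2], and recent experiments point to seeds held at surfaces and in cavities [3]. It is generally assumed that a large enough region of B-phase will convert any supercooled A-phase that it touches.

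Gervais, Yawata, Mulders and Halperin [4] found a counterexample. Across the boundary between pure ³He and the dirty superfluid in 98% porous aerogel, B on either side left the supercooled A-phase on the other side intact. They conjectured that disorder decoheres the dirty order parameter, or that its orbital symmetry is not the expected one. They also found that the aerogel enters the A-phase on cooling even where B is its equilibrium phase [5]. Later work has addressed pinning of the AB boundary inside aerogel [6], orbital disorder [7], and stabilization of the A-phase by anisotropic scattering [8]. Aligned strands produce a polar phase followed by a distorted A-phase [9]. The closest study of the interface itself is that of Higashitani, Nagato and Nagai [10]. They treated aerogel in the normal state and found odd-frequency pairs induced by the orbital component normal to the interface. We know of no derivation of the blocking reported in Ref. [4].

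We show here that blocking in both directions occurs in a uniform, isotropic aerogel, and that contact with pure B actually favors the dirty A-phase. The reason is that the orbital component normal to the interface has the larger gradient stiffness. In a decaying profile this has the same effect as aligned strands.

With homogeneous isotropic scattering the Ginzburg-Landau functional keeps its bulk form [11]. We take zero field and omit the dipole energy. In reduced units the free energy density in the aerogel is

$$f=|\nabla A|^2+(\gamma-1)|\mathrm{div}A|^2+U(A),\qquad U=-\tau|A|^2+\tfrac12F(A),\tag{1}$$

$$F=\beta_1|\mathrm{Tr}S|^2+\beta_2N^2+\beta_3\mathrm{Tr}\,SS^*+\beta_4\mathrm{Tr}H^2+\beta_5\mathrm{Tr}\,HH^*.$$

Here $A_{\mu i}$ is the complex $3\times3$ order parameter, $(\mathrm{div}A)_\mu=\partial_iA_{\mu i}$, $S=AA^T$, $H=AA^\dagger$ and $N=\mathrm{Tr}H=|A|^2$. The parameter $\tau$ is proportional to $T_{ca}-T$, where $T_{ca}$ is the aerogel transition temperature, and $\gamma$ is the ratio of longitudinal to transverse stiffness. The third gradient invariant only adds a boundary term that plays no role below. We write $\beta_{ij}=\beta_i+\beta_j$, normalize $\beta_{12345}=1$, and define

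$$g=\beta_{245}-\beta_{13},\quad h=\beta_{12},\quad D=h-g=2\beta_1+\beta_3-\beta_{45},\quad D'=-2\beta_1-\beta_{345}.$$

The combinations $D$ and $D'$ also control the AB surface tension [12]. We assume

$$\beta_1<0,\quad \beta_4\ge\beta_5,\quad D,D'>0,\quad h\le\min\{3g,\tfrac12(1+g)\},\quad \gamma h>1.\tag{2}$$

These imply $0<g<h<1$, $\beta_{13}=(1-g)/2>0$, $\beta_3>0$ and $\beta_{45}<0$.

For 98% aerogel, Table II of Choi *et al.* [13] gives $\beta_i\propto(-0.75,1.56,1.33,1.18,-1.58)$ at 25 bar and $(-0.81,1.63,1.41,1.19,-1.69)$ at 33 bar, with B the equilibrium phase. Thus $(g,h)=(0.33,0.47)$ and $(0.31,0.47)$. With the usual value $\gamma=3$, conditions (2) hold at both pressures, which are those studied in Ref. [4].

When the pure liquid is the seed we hold the order parameter at the interface fixed at $\mathrm{diag}(b_0,b_0,p_0)$, with arbitrary $b_0,p_0>0$. This is a B-phase, possibly distorted, that cannot retreat. We call a solution *stable* if its second variation is positive for all 18 real components, with any dependence on $x,y,z$ and any lateral period, apart from a uniform rotation about the normal $z$. There are three results.

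**Result 1.** *At $\tau=0$ in the half-space $z>0$, the free energy is minimized by $A_B=\mathrm{diag}(b,b,p)$, where $p\sim\sqrt{2\gamma}/z$ and $b/p=O(z^{-\nu})$ for every $\nu<\sigma-1$. Here $\sigma>1$ solves $\sigma(\sigma+1)=2\gamma h$.*

**Result 2.** *Let aerogel fill $0<z<2L$ with pure B on both faces, and fix a small $\epsilon>0$. There is a $\tau_0>0$, independent of $L$, such that the following holds for all large $L$, with thresholds $\tau_A$ and $\tau_B\ge\tau_A/(1-D)$ of order $L^{-2}$.*

*(a) For $0\le\tau\le(1-\epsilon)\tau_B$ there is a continuous branch of solutions $\mathrm{diag}(b,b,p)$, which at $\tau=0$ is the unique absolute minimum. It is stable for $\tau\le(1-\epsilon)\tau_A$ and unstable for $\tau\ge(1+\epsilon)\tau_A$. Throughout, it is stable against perturbations that lack the two A-phase components $\mathrm{Im}A_{31}$ and $\mathrm{Im}A_{32}$.*

*(b) For $(1+\epsilon)\tau_A\le\tau\le\tau_0$ there is a continuous branch of stable solutions that break time reversal. At depths large compared with $\tau^{-1/2}$ they approach the uniform A-phase.*

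For the opposite direction the pure liquid must be free to respond. We let it fill $z<0$, with its own functional of the form (1), and require $A$ to be continuous at $z=0$.

**Result 3.** *Let the A-phase be a nondegenerate local minimum of the pure potential, however deeply supercooled. For small $\tau>0$ there is a solution that is close to the A-phase throughout the pure liquid and tends to the equilibrium phase, B, deep in the aerogel. It is a local minimum among all profiles $A(z)$. Any continuous path of such profiles that converts the pure liquid must cross a barrier per unit area that stays bounded away from zero as $\tau\to0$.*

The proofs rest on two algebraic facts. The first is a convex lower bound for $F$. Let $u_\mu$ be the rows of $A$ and $N_\mu=|u_\mu|^2$. In the spin frame that diagonalizes $\mathrm{Re}H$, the bound $|S_{\mu\mu}|\le N_\mu$ gives

$$|\mathrm{Tr}S|^2\le\mathrm{Tr}\,SS^*+N^2-|\mathrm{Re}H|^2 ,$$

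and this inequality is frame independent. The last two terms of $F$ equal $\beta_{45}|\mathrm{Re}H|^2+(\beta_4-\beta_5)|\mathrm{Im}H|^2$. Put $\kappa=\beta_{45}-\beta_1=\frac12(1+g)-h\ge0$. Using $\beta_1<0$ and then dropping off-diagonal elements, we have in any frame

$$F\ge G\equiv hN^2+\sum_\mu\left(\beta_{13}|u_\mu\cdot u_\mu|^2+\kappa N_\mu^2\right),\tag{3}$$

with equality for real diagonal $A$.

To see that $G$ is convex, write it as

$$G=\beta_{13}\sum_\mu\left(|u_\mu\cdot u_\mu|^2+N_\mu^2\right)+\Big[hN^2-D\sum_\mu N_\mu^2\Big].$$

Each term of the first sum is twice the fourth power of the Schatten 4-norm of the matrix $(\mathrm{Re}\,u_\mu,\mathrm{Im}\,u_\mu)$, and so is convex. The bracket is an increasing function of the lengths $n_\mu=|u_\mu|$. Its second derivative along a vector $v$ is $4hN|v|^2+8h(n\cdot v)^2-12D\sum n_\mu^2v_\mu^2$. This is nonnegative because $3D\le2h$ and

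$$2\sum n_\mu^2v_\mu^2\le\Big(\sum|n_\mu v_\mu|\Big)^2+(n\cdot v)^2\le N|v|^2+(n\cdot v)^2 .$$

It follows that $F$ lies above its tangent plane at every real diagonal matrix, and has a nonnegative Hessian there. At $\tau=0$ a real diagonal solution of the field equations is therefore the unique absolute minimum.

The second fact concerns the matrices

$$A_0=p\,e_{33}+ia\,e_{31},\qquad p\ge a\ge0,$$

where $e_{\mu i}$ are matrix units. They interpolate between the polar state ($a=0$) and the A-phase ($a=p$). Let $M_A(X)$ be the part of $U(A+X)$ quadratic in $X$. Then

$$M_{A_0}(X)=V|X|^2+R_1+R_2+R_3,\qquad V=a^2+gp^2-\tau,\tag{4}$$

where $R_\mu$ depends only on row $\mu$ of $X$, whose entries we write as $r_j+is_j$. For the third row $u$ alone, $F=\beta_{13}|u\cdot u|^2+\beta_{245}|u|^4$. Expanding about $u=(ia,0,p)$ gives

$$R_3=(1-g)\left[(p^2-a^2)(r_2^2+r_3^2+s_3^2)+(pr_1+as_3)^2\right]+2\left(p^2r_3^2+a^2s_1^2+2gpa\,r_3s_1\right).\tag{5}$$

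A small first or second row $w$ adds to $F/2$ the amount

$$\beta_1(p^2-a^2)\mathrm{Re}(w\cdot w)+\beta_2(p^2+a^2)|w|^2+\beta_3|w\cdot u|^2+\beta_{45}(\mathrm{Re}\,w\cdot u^*)^2+(\beta_4-\beta_5)(\mathrm{Im}\,w\cdot u^*)^2 ,$$

so that

$$\begin{aligned}R_{1,2}={}&(Dp^2+D'a^2)(r_1^2+r_2^2)+\left[(D+D')p^2+(1-h)(p^2-a^2)\right](s_2^2+s_3^2)\\&+(1-g)(p^2-a^2)r_3^2+(\beta_3-\beta_{45})(ps_1-ar_3)^2\\&+\beta_3(ar_1+ps_3)^2+(\beta_4-\beta_5)(ps_3-ar_1)^2 .\end{aligned}\tag{6}$$

Every $R_\mu$ is nonnegative. At $a=p$ their sum vanishes only along the five symmetry directions, so the uniform A-phase is a nondegenerate local minimum. The pure-liquid coefficients of Ref. [13] also satisfy (2) at both pressures, which verifies the hypothesis of Result 3.

We now prove Result 1. Minimizing (1) over profiles $\mathrm{diag}(b,b,p)$ gives positive functions that vanish at infinity and satisfy

$$\gamma p''=(p^2+2hb^2)p,\qquad b''=\left[hp^2+(1+h)b^2\right]b.\tag{7}$$

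By (3) this solution is the absolute minimum. Put $d=z+\sqrt{2\gamma}/p_0$. For $b=0$ the solution would be the familiar critical tail [14], $P_0=\sqrt{2\gamma}/d$, and the maximum principle gives $p\le P_0$. Let $m_p=\liminf d^2p^2$ and $m_b=\limsup d^2b^2$ as $z\to\infty$.

We use two comparison functions at large $d$, with the constant $C$ large enough to order them against the solution at the starting point. For $t>0$, the function $k/d+Cd^{-1-t}$ is a supersolution of the $b$ equation if

$$(1+h)k^2+hm_p>(1+t)(2+t).$$

For $0<t<1$, the function $v=k/(d+Cd^t)$ obeys $v''\ge2t^2v/d^2$. It is therefore a subsolution of the $p$ equation if $k^2+2hm_b<2\gamma t^2$. Letting $t\to0$ in the first and $t\to1$ in the second gives

$$(1+h)m_b\le\max(0,2-hm_p),\qquad m_p\ge2\gamma-2hm_b .$$

If $m_b>0$, these combine to $2\ge2\gamma h+(1-h)(1+2h)m_b$, contradicting $\gamma h>1$. Hence $m_b=0$ and $d^2p^2\to2\gamma$. The supersolution with $k=0$ now gives $b\le Cd^{-1-\nu}$ for every $\nu<\sigma-1$, which proves Result 1. The threshold $\gamma h=1$ is sharp, since for $\gamma h<1$ Eqs. (7) have an exact solution with both $b$ and $p$ proportional to $1/z$.

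From here on we fix $0<\nu<\min(\sigma-1,\frac12)$. The difference $v=P_0-p$ satisfies $\gamma v''=(P_0^2+P_0p+p^2)v-2hb^2p$. The coefficient of $v$ is asymptotic to $6\gamma/d^2$, so $Cd^{-1-\nu}$ is a supersolution at large $d$. Integrating the equations once bounds the derivatives as well. Thus $E=A_B-P_0e_{33}$ obeys

$$|E|+d|E'|+d^2|E''|\le Cd^{-1-\nu}.\tag{8}$$

To prove Result 2 we first solve the slab with $b_0=0$, and then attach the boundary layer $E$. Profiles are even about the midplane, so we work on $0<z<L$ with a free end at $L$. Let $\xi=\min(L,\tau^{-1/2})$. Positive constants $c,C$ may depend on $\epsilon$ but not on $L$ or $\tau$, and $o(1)$ refers to $\xi\to\infty$.

The polar profile $P>0$ solves $\gamma P''=(P^2-\tau)P$ with $P(0)=p_0$ and $P'(L)=0$. For $\tau<p_0^2$ the maximum principle gives $\sqrt\tau\le P\le p_0$. A subsolution is $P_0$, and a supersolution is $\sqrt\tau+\sqrt{2\gamma}\,k/\sin kz$ with $k=\pi/2L$. Hence

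$$\max(\sqrt\tau,P_0)\le P\le\sqrt\tau+C/d.\tag{9}$$

The derivative $\partial_\tau P$ solves $\mathcal L\,\partial_\tau P=P$, where $\mathcal L=-\gamma\partial_z^2+3P^2-\tau$. The first integral gives $2\gamma P'^2\le(P^2-\tau)^2$, from which $\mathcal L(1/P)\ge2P$. Therefore $0\le\partial_\tau P^2\le1$.

For $j=g,h$, let $\lambda_j$ be the lowest eigenvalue of $-\partial_z^2+jP^2-\tau$ on functions vanishing at $z=0$. We have just shown that

$$-1\le\partial_\tau\lambda_j\le-(1-j).\tag{10}$$

Equation (9) and Hardy's inequality, $\int v^2/z^2\le4\int v'^2$, give

$$\pi^2/4L^2-(1-j)\tau\le\lambda_j\le C/L^2-\tfrac12(1-j)\tau .$$

So $\lambda_g$ and $\lambda_h$ each have a single zero, of order $L^{-2}$. These zeros define $\tau_A$ and $\tau_B$. Since $\lambda_h-\lambda_g\ge D\tau$, Eq. (10) gives $\tau_B-\tau_A\ge D\tau_B$.

We choose a reference profile $A_0(z)$ in each of two cases. In case (a), $\tau\le(1-\epsilon)\tau_B$, we take $(p,a)=(P,0)$, and $\xi$ is comparable to $L$. In case (b), $\tau\ge(1+\epsilon)\tau_A$, we have $\xi=\tau^{-1/2}$, and we minimize (1) over $p,a\ge0$ with $p(0)=p_0$ and $a(0)=0$. The energy is strictly convex in $(p^2,a^2)$, a standard device [15], so the minimizer is unique and continuous in $\tau$. It has $a>0$ for $z>0$ because $\lambda_g<0$, and it satisfies

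$$\gamma p''=(p^2+ga^2-\tau)p,\qquad a''=Va.\tag{11}$$

Evaluating (11) at the extrema gives $a_{\max}^2+gp_{\min}^2\le\tau\le p_{\min}^2+ga_{\max}^2$. Hence $a^2\le\tau/(1+g)\le p^2$ everywhere, and (5) and (6) are nonnegative along the whole profile. Comparison also gives $p\le P$.

In both cases

$$|p-P_0|+a\le Cd/\xi^2\quad(z\le\xi),\qquad c\left(d^{-1}+\xi^{-1}\right)\le p\le C\left(d^{-1}+\xi^{-1}\right).\tag{12}$$

The bound on $a$ holds because $a+\tau^{3/2}z^2/2$ is convex and vanishes at $z=0$. The difference $v=p-P_0$ obeys $\gamma v''=(p^2+pP_0+P_0^2)v+O(\xi^{-2}d^{-1})$, vanishes at $z=0$, and is $O(1/\xi)$ at $z=\xi$. So $\pm Cd/\xi^2$ are barriers for it. The remaining bounds follow from this, from (9), and in case (b) from $p^2\ge\tau/(1+g)$.

In case (b) we also need, for each fixed $\theta>0$,

$$a\ge c_\theta/\xi\qquad(z\ge\theta\xi).\tag{13}$$

Since $a>0$ solves $a''=Va$, every $v$ with $v(0)=0$ satisfies

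$$T(v)\equiv\int\left(v'^2+Vv^2\right)=\int a^2\left[(v/a)'\right]^2\ge0 .\tag{14}$$

Now $V\le a^2+gP^2-\tau$. Testing (14) with the eigenfunction for $\lambda_g$ gives $a_{\max}^2\ge-\lambda_g\ge c\tau$, and by (12) this maximum lies at $z\ge c\xi$. Next, test with a half sine wave on any interval of length $\Lambda\xi$ lying beyond $z=\Lambda\xi$, with $\Lambda$ a large constant. By (9), $a^2\ge(1-g)\tau/2$ somewhere in each such interval. Since $|V|\le C_\theta\tau$ for $z\ge\theta\xi/2$, Harnack's inequality gives (13).

Far from the faces this profile is the A-phase. After scaling by $\xi$, any limit with $z/\xi\to\infty$ is a solution of (11) on the whole line, bounded above and away from zero. The maximum principle gives $\sup p^2+g\inf a^2\le\tau\le\inf a^2+g\sup p^2$, so $\sup p\le\inf a$. Together with $a\le p$ this forces $p^2=a^2=\tau/(1+g)$.

Consider next the quadratic form

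$$Q_A(X)=\int_0^L\left[|X'|^2+M_A(X)\right]dz,\qquad X(0)=0.$$

In case (a), Eqs. (4)–(6) show that every component except $\mathrm{Im}X_{31}$ and $\mathrm{Im}X_{32}$ sees a potential of at least $hP^2-\tau$. Those two see exactly $gP^2-\tau$. By (10), $\lambda_h\ge c/\xi^2$. Averaging this eigenvalue bound with the pointwise bound on the potential gives

$$Q_{A_0}(X)\ge c\int p^2|X|^2\tag{15}$$

whenever $\mathrm{Im}X_{31}=\mathrm{Im}X_{32}=0$. If $\tau\le(1-\epsilon)\tau_A$, the same reasoning with $\lambda_g$ gives (15) for all $X$.

In case (b), choose $\theta$ so small that $V\ge0$ and $a\le p/2$ for $z\le2\theta\xi$, and let $I=[\theta\xi,2\theta\xi]$. Each real component $v$ of $X$ obeys

$$\int_0^L v^2/d^2\le C\Big[T(v)+\xi^{-2}\int_Iv^2\Big].\tag{16}$$

For the region $z\ge\theta\xi$ this is Hardy's inequality for $v/a$, with (13) and (14). For $z\le\theta\xi$, take a cutoff $\chi$ falling from 1 to 0 across $I$. Then $\int[(\chi v)']^2\le T(\chi v)\le2T(v)+C\xi^{-2}\int_Iv^2$, and Hardy's inequality applies to $\chi v$.

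On $I$, Eqs. (5) and (6) control $\xi^{-2}v^2$ for every component except $\mathrm{Im}X_{32}$. If the mean of $\mathrm{Im}X_{32}/a$ on $I$ vanishes, Poincaré's inequality and (14) control that component too. Hence

$$Q_{A_0}(X)\ge c\int|X|^2/d^2\qquad\text{if}\quad\int_I\mathrm{Im}X_{32}/a=0 .\tag{17}$$

Let $\mathcal C$ be the class of profiles

$$b_1e_{11}+b_2e_{22}+p\,e_{33}+ia\,e_{31}+iq\,e_{13}\tag{18}$$

with real coefficients. On $\mathcal C$, Eqs. (5) and (6) control four components with weight $p^2$, and $\mathrm{Im}X_{31}$ with weight $a^2$. With (13) and (16) this proves (15) on $\mathcal C$ in case (b). In case (a) we let $\mathcal C$ denote the real profiles $\mathrm{diag}(b,b,p)$. Each class is the fixed set of a group of symmetries of the functional, so a stationary point within it solves the full field equations.

We can now restore the B-phase boundary condition. Set $\tilde A=A_0+\chi(z/\xi)E$, where $\chi$ is now smooth, equal to 1 on $[0,\frac12]$, and zero beyond 1.

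The bounds (15) and (17) carry over to $\tilde A$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le C/(d\ln\xi)$, with $\chi_1$ supported in $d\le\xi^{2/3}$ and $\chi_2$ in $d\ge\xi^{1/3}$. The localization formula [16] gives

$$Q(X)=Q(\chi_1X)+Q(\chi_2X)-o(1)\int|X|^2/d^2.\tag{19}$$

On the support of $\chi_1$ we have $|\tilde A-A_B|\le Cd/\xi^2$, and the Hessian of $F$ at $A_B$ is nonnegative. So $M_{\tilde A}(X)\ge-C\xi^{-2}|X|^2\ge-o(1)|X|^2/d^2$ there, and Hardy's inequality gives the required bound on the first term. On the support of $\chi_2$, Eq. (8) shows that $M_{\tilde A}$ and $M_{A_0}$ differ by $o(1)|X|^2/d^2$, so the bounds for $A_0$ apply to the second term.

The profile $\tilde A$ almost solves the field equations. Both $A_0$ at $\tau$ and $A_B$, $P_0e_{33}$ at $\tau=0$ are exact solutions. For $z\le\xi/2$ the residual is therefore at most $C|E|(\tau+p|A_0-P_0e_{33}|)\le C\xi^{-2}d^{-1-\nu}$. By (8) the same final bound holds for $\xi/2\le z\le\xi$, and beyond $\xi$ the residual vanishes. Introduce the norm

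$$\|X\|^2=\int\left(|X'|^2+p^2|X|^2\right).$$

The dual norm of the residual is at most $C\xi^{-3/2-\nu}$. Also $|X|^2\le C\|X\|^2/p$, so that $|X|/p\le C\xi^{3/2}\|X\|$.

Since $|M_{\tilde A}(X)|\le Cp^2|X|^2$, Eq. (15) implies $Q_{\tilde A}(X)\ge c\|X\|^2$ on $\mathcal C$. The free energy of $\tilde A+X$ is thus uniformly convex on a ball $\|X\|\le c\xi^{-3/2}$ in $\mathcal C$. Its minimizer $X_*$ on that ball has norm at most $C\xi^{-3/2-\nu}$, so it is interior for large $\xi$. Then $A_*=\tilde A+X_*$ is an exact solution. It is unique in the ball and hence continuous in $\tau$.

The correction $X_*$ solves a linear equation whose potential is the Hessian averaged between $\tilde A$ and $A_*$, and whose source is the residual. Multiply this equation by $e^{2\alpha z/\xi}X_*$ and integrate, with $\alpha$ a small constant. The extra term is of order $\alpha^2\xi^{-2}\int e^{2\alpha z/\xi}|X_*|^2$ and is absorbed because $p\ge c/\xi$. We obtain $\|e^{\alpha z/\xi}X_*\|\le C\xi^{-3/2-\nu}$, and so

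$$|X_*|\le C\xi^{-\nu}p\,e^{-\alpha z/\xi},\qquad\int d^2|X_*'|^2\le C\xi^{-1-2\nu}.\tag{20}$$

In case (b), $A_*$ therefore approaches the A-phase together with $A_0$. Moreover, $M_{A_*}$ differs from $M_{\tilde A}$ by $o(1)|X|^2/d^2$, so (15) and (17) hold at $A_*$.

The stability claims in Result 2(a) follow at once, because the lateral gradients and the divergence term only add to $Q_{A_*}$. For the instability, let $\psi$ be the normalized eigenfunction for $\lambda_g<0$, and take the divergence-free perturbation $X=i\chi_2\psi\,e_{31}$. Apply (19) to the form $T$ with $V=gP^2-\tau$, noting that $T(\chi_1\psi)\ge0$ and $\int\psi^2/d^2\le4\int\psi'^2\le4\tau$. The result is

$$Q_{A_*}(X)\le\lambda_g+o(1)\,\tau .$$

By (10) this is negative for $\tau\ge(1+\epsilon)\tau_A$ and large $L$.

In case (b) there is a zero mode, which needs separate treatment in three dimensions. Write $A_*$ in the form (18), with $a_*$ for its coefficient $a$. A joint rotation of spin and orbit about $z$ generates

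$$Z=(b_1-b_2)(e_{12}+e_{21})+ia_*e_{32}+iq\,e_{23}.$$

This solves the linearized equations, with $Z(0)=0$ and $Z'(L)=0$. Decompose any perturbation as $X=\phi(x,y)Z+Y$, where $Y$ satisfies the constraint in (17) at each $(x,y)$. Since $a_*/a=1+o(1)$ on $I$, we have $|\nabla\phi|^2\le C\xi\int_I|\nabla_\perp X|^2dz$. With $\Theta_\mu=\partial_xX_{\mu1}+\partial_yX_{\mu2}$, the second variation on the half slab is exactly

$$\int dx\,dy\Big\{Q_{A_*}(Y)+\int dz\Big[|\nabla_\perp X|^2+(\gamma-1)\sum_\mu|Y'_{\mu3}+\Theta_\mu|^2+2(\gamma-1)\,\phi\,q'\,\mathrm{Im}\Theta_2\Big]\Big\}.$$

Only the last term can be negative. Because $Z_{21}$ is real and $Z_{22}=0$, $\mathrm{Im}\Theta_2$ involves only $Y$. Because $\tilde A_{13}=0$, $q$ is a component of $X_*$. After a lateral integration by parts, (20) bounds the last term by

$$C\xi^{-\nu}\Big(\int|\nabla_\perp X|^2\Big)^{1/2}\Big(\int|Y|^2/d^2\Big)^{1/2}.$$

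By (17), the second variation is at least $c\int(|\nabla_\perp X|^2+|Y|^2/d^2)$ for large $\xi$. The other half of the slab is treated in the same way, and the total vanishes only for a constant multiple of $Z$. The only requirement throughout was that $\xi$ exceed a constant, so $\tau_0$ is independent of $L$. This completes the proof of Result 2.

We turn to Result 3. For planar profiles the pure liquid has free energy density

$$K\Big[|A'|^2+(\gamma_p-1)\sum_\mu|A'_{\mu3}|^2\Big]-\tau_p|A|^2+\tfrac12F_p(A),$$

with $K,\tau_p>0$ and $\gamma_p\ge1$. Let $\mathcal M$ be the set of A-phase matrices of unit norm. On it $F_p$ has a constant value $\beta_p>0$, and $F=\beta_{245}\equiv2\omega^2$. Define a decreasing amplitude $\eta$ by $K\eta''=-\tau_p\eta+\beta_p\eta^3$ for $z<0$ and $\eta'=-\omega\eta^2$ for $z>0$. It is a hyperbolic tangent joined to an algebraic tail, and the matching condition $K\eta'(0^-)=\eta'(0^+)$ fixes $\eta_0=\eta(0)>0$.

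For $z<0$ we substitute $A=\eta O$, following Lassoued and Mironescu [17]. After an integration by parts the total energy is, up to a constant,

$$\mathcal E=J-\omega\eta_0|A(0)|^2+\int_0^\infty(f-\min U)\,dz,\tag{21}$$

$$J=\int_{-\infty}^0\Big\{K\eta^2|O'|^2+K(\gamma_p-1)\sum_\mu|A'_{\mu3}|^2+\tfrac12\eta^4\left[F_p(O)-2\beta_p|O|^2+\beta_p\right]\Big\}dz .$$

Let $\rho(z)$ be the distance from $O(z)$ to $\mathcal M$. We restrict to profiles with $\rho\le\delta$ for all $z\le0$, where $\delta$ is small and fixed. No restriction is placed on $z>0$. By nondegeneracy the square bracket is at least $c\rho^2$, so $J\ge c\int(\rho'^2+\rho^2)\ge c\sup\rho^2$.

To bound the aerogel term we use the inequality

$$F(A)\ge2\omega^2\left(\mathrm{Re}\,\mathrm{Tr}\,\Omega^\dagger A\right)^4,\tag{22}$$

valid for all $A$ and all unit matrices $\Omega$ close enough to $\mathcal M$. It suffices to prove it for $|A|=1$. If $A$ is near $\mathcal M$, local minimality of the A-phase gives $F\ge2\omega^2$, and (22) holds for every unit $\Omega$. Otherwise, take first $\Omega\in\mathcal M$, choose the spin frame so that only its third row is nonzero, and put $v=\mathrm{Re}\,\mathrm{Tr}\,\Omega^\dagger A$. Since $N_3\ge v^2$ and $h+\kappa=2\omega^2$, Eq. (3) gives $F\ge2\omega^2v^4+h(1-v^4)$. The last term is bounded away from zero for such $A$, so (22) survives a small change of $\Omega$.

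Now take $\Omega=A(0)/|A(0)|$ and $v(z)=\mathrm{Re}\,\mathrm{Tr}\,\Omega^\dagger A(z)$. A profile of finite energy tends to the set of minima of $U$, where $|A|=O(\sqrt\tau)$, so there is a first point at which $v=\tau^{1/4}$. Before that point $\tau|A|^2\le C\sqrt\tau\,F$, and the integrand in (21) is at least

$$(1-C\sqrt\tau)(v'^2+\omega^2v^4)\ge(1-C\sqrt\tau)\,2\omega v^2|v'| .$$

After that point it is nonnegative. Hence

$$\mathcal E\ge J+\tfrac23\omega|A(0)|^3-\omega\eta_0|A(0)|^2-C\sqrt\tau\;\ge\;c\sup\rho^2-\tfrac13\omega\eta_0^3-C\sqrt\tau .\tag{23}$$

As a trial profile take $\eta(e_{31}+ie_{32})/\sqrt2$ up to $z=\tau^{-1/2}$, and interpolate linearly to the uniform B-phase at $z=2\tau^{-1/2}$. It has $J=0$ and $\mathcal E\le-\frac13\omega\eta_0^3+C\tau^{3/2}$.

The restricted problem has a minimizer by lower semicontinuity. By (23) this minimizer has $\sup\rho\le C\tau^{1/4}$, which is less than $\delta$ for small $\tau$. The restriction is therefore inactive, and the minimizer is a true local minimum. Any path that converts the pure liquid, continuous in the maximum norm, contains a profile with $\sup\rho=\delta$. By (23) that profile costs at least $c\delta^2-C\sqrt\tau$ more per unit area. This proves Result 3.

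These results can be compared with the estimate in Ref. [4], which gave a critical radius of only 125 Å for penetration of the interface. That estimate used the free energy difference between the pure and dirty liquids as the driving force. This difference is tied to the position of the aerogel, and it is not released when A converts to B. Its actual effect is to make the order parameter fall steeply at the interface. In one direction the decay removes the components that distinguish B from the polar state, with $\sigma-1\approx0.25$ for the coefficients above. Since $g<h$, the polar state then gives way to A before B. In the other direction the dirty condensate is too weak to supply the energy of an AB wall in the pure liquid.

In clean weak-coupling theory $g=h=1/3$ and $\gamma h=1$, so the first mechanism is exactly marginal. Corrections to the $\beta_i$ decide it, and they favor the A-phase even when they are too small to make it the equilibrium phase. The A-phase that results has its orbital axis in the plane of the interface. Its spin axis is the image of the interface normal under the rotation matrix of the adjoining B-phase.

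The derivation has definite limits. It is asymptotic near $T_{ca}$, and we have not evaluated $\tau_0$. We therefore do not claim to reproduce the size of the measured supercooling, to which pinning by disorder [6] presumably contributes. Result 3 concerns planar profiles. We have not treated the dynamics, or the narrow interval around $\tau_A$. In a sample several millimeters across, $\tau_A$ is far smaller than the observed width of the transition [5], so a direct test of Result 2(a) would need a much thinner and very uniform aerogel.

In summary, ordinary Ginzburg-Landau theory prevents the B-phase from crossing the boundary between pure and dirty ³He near $T_{ca}$, in either direction. Neither decoherence nor a new orbital symmetry is required. In addition, the pure B-phase induces polar order in isotropic aerogel, and the first instability of that order on cooling is toward the A-phase.

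---

[1] A. J. Leggett, Phys. Rev. Lett. **53**, 1096 (1984).

[2] M. Hindmarsh *et al.*, arXiv:2401.07878.

[3] Y. Tian *et al.*, Nat. Commun. **14**, 148 (2023); D. Malhotra, A. Muhikira, A. J. Shook and J. P. Davis, arXiv:2609.19471.

[4] G. Gervais, K. Yawata, N. Mulders and W. P. Halperin, arXiv:cond-mat/0112279.

[5] G. Gervais, K. Yawata, N. Mulders and W. P. Halperin, Phys. Rev. B **66**, 054528 (2002).

[6] J. E. Baumgardner, Y. Lee, D. D. Osheroff, L. W. Hrubesh and J. F. Poco, Phys. Rev. Lett. **93**, 055301 (2004).

[7] G. E. Volovik, J. Low Temp. Phys. **150**, 453 (2008); J. I. A. Li *et al.*, Nat. Phys. **9**, 775 (2013).

[8] C. L. Vicente *et al.*, Phys. Rev. B **72**, 094519 (2005).

[9] K. Aoyama and R. Ikeda, Phys. Rev. B **73**, 060504 (2006); V. V. Dmitriev *et al.*, Phys. Rev. Lett. **115**, 165304 (2015).

[10] S. Higashitani, Y. Nagato and K. Nagai, arXiv:0901.1755.

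[11] E. V. Thuneberg, S. K. Yip, M. Fogelström and J. A. Sauls, Phys. Rev. Lett. **80**, 2861 (1998).

[12] E. V. Thuneberg, Phys. Rev. B **44**, 9685 (1991).

[13] H. Choi, J. P. Davis, J. Pollanen, T. M. Haard and W. P. Halperin, arXiv:0711.3225.

[14] T. C. Lubensky and M. H. Rubin, Phys. Rev. B **12**, 3885 (1975).

[15] R. Benguria, H. Brezis and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981).

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Ch. 3.

[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
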